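\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\R}{\mathcal{R}}
\renewcommand{\S}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\X}{\mathcal{X}}
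\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\ca}{\mathrm{C}^*}
\newcommand{\cenv}{\mathrm{C}^*_{\mathrm{env}}}
\newcommand{\tro}{\sim_{\mathrm{TRO}}}
\newcommand{\del}{\sim_{\Delta}}
\newcommand{\wot}{\mathbin{\bar{\otimes}}}
\newcommand{\qand}{\quad\text{and}\quad}
\newcommand{\sca}[1]{\langle #1\rangle}

\begin{document}

\title[Morita equivalence for arbitrary quantum graphs]{Morita equivalence for quantum graphs on arbitrary von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 {\it Mathematics Subject Classification.} 46L07, 46L10, 47L05, 47L25}
\thanks{{\it Key words and phrases:} Quantum graphs, Morita equivalence, dual operator systems, ternary rings of operators, masa-bimodules.}

\begin{abstract}
Chatzinikolaou, Hoefer, Koutsonikos-Kouloumpis and Paraskevas proved that, for irreducibly acting quantum graphs in finite dimensions, TRO-equivalence, $\Delta$-equivalence and being full pullbacks of a common quantum graph are the same relation. We determine the exact range of this theorem. The first and third relations agree for all quantum graphs on all von Neumann algebras, and a true-twin skeleton is a complete invariant for them. All three agree for the irreducibly acting quantum graphs on $\A$ if and only if $\A$ is the direct sum of an abelian algebra and a product of matrix algebras. On such algebras we also classify $\Delta$-equivalence without irreducibility. The three relations agree for all quantum graphs on $\A$ if and only if $\A$ is abelian. The main tool is that a measurable graph has only trivial normal dilations. It also shows that the range of a contractive masa-bimodule idempotent is a ternary ring of operators whenever it is weak*-closed.
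\end{abstract}

\maketitle

\section{Introduction}

\subsection{Quantum graphs}
Following Weaver \cite{Wea12}, a \emph{quantum graph} on a von Neumann algebra $\A\subseteq\B(H)$ is a weak*-closed operator system $\S\subseteq\B(H)$ with $\A'\S\A'\subseteq\S$. The diagonal algebra $D_n$ gives the graphs on $n$ vertices, and $M_n$ gives the noncommutative graphs of zero-error information theory. In infinite dimensions, products of matrix algebras give the graphs on quantum sets \cite{KL26}. A maximal abelian selfadjoint algebra (masa) gives the weak*-closed operator systems that are masa-bimodules. We refer to quantum graphs on abelian algebras as \emph{measurable graphs}, and we do not assume that they are reflexive.

\subsection{Morita equivalence}
Operator systems carry two Morita type relations. TRO-equivalence is spatial, and is implemented by a ternary ring of operators (TRO) between the given Hilbert spaces. The coarser $\Delta$-equivalence allows a change of representation and amounts to stable isomorphism. They go back to Eleftherakis \cite{Ele12} and to Eleftherakis, Paulsen and Todorov \cite{EPT10}. They were developed for operator systems by Eleftherakis, Kakariadis and Todorov \cite{EKT21}, and for dual operator systems by Koutsonikos-Kouloumpis \cite{Kou25}.

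In \cite[Theorem 7.5 and Corollary 7.6]{EKT21} the two relations are shown to agree for irreducibly acting systems of matrices, and for finite graphs they are described through pullbacks. Here $\S$ \emph{acts irreducibly} if its restriction to a proper reducing subspace is never completely isometric. Chatzinikolaou, Hoefer, Koutsonikos-Kouloumpis and Paraskevas \cite[Theorem A]{CHKP26} then proved that two irreducibly acting quantum graphs on finite-dimensional Hilbert spaces are TRO-equivalent, equivalently $\Delta$-equivalent, exactly when they are full pullbacks of a common quantum graph. Their two hypotheses ensure that $\ca(\S)$ is the C*-envelope of $\S$, so that the multipliers of $\S$ act on the given Hilbert space.

\subsection{Morita equivalence for arbitrary quantum graphs}
Our aim is to find exactly where this theorem holds. Its spatial part needs no hypothesis. We define the \emph{skeleton} of $(\S,\A)$ to be $(\S,\A^\circ)$, where $\A^\circ\subseteq\A$ is the smallest von Neumann algebra on which $\S$ is a quantum graph.

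\medskip\noindent
{\bf Theorem A.} (Theorem \ref{T:tro})
{\it Let $(\S,\A)$ and $(\T,\B)$ be quantum graphs on arbitrary von Neumann algebras. The following are equivalent:
\begin{enumerate}
\item $\S\tro\T$.
\item The skeletons of $(\S,\A)$ and $(\T,\B)$ are isomorphic.
\item $(\S,\A)$ and $(\T,\B)$ are full pullbacks of a common quantum graph.
\end{enumerate}}
\medskip

The proof adapts \cite[Proposition 2.2]{CHKP26} and uses \cite[Theorem 3.2]{Ele12}. The substantial question is when $\Delta$-equivalence can be added to this list. Call a von Neumann algebra \emph{tame} if it is isomorphic to $\D\oplus\prod_i M_{n_i}$, where $\D$ is abelian and the $n_i$ are finite. Either summand may be absent, and there is no restriction on cardinality.

\medskip\noindent
{\bf Theorem B.} (Theorems \ref{T:iso} and \ref{T:delta})
{\it Let $(\S,\A)$ and $(\T,\B)$ be quantum graphs on tame algebras.
\begin{enumerate}
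\item If $\S$ and $\T$ act irreducibly and are unitally completely order isomorphic, then they are unitarily equivalent.
\item If $\S$ and $\T$ act irreducibly, then $\S\del\T$ if and only if $\S\tro\T$.
\item In general, $\S$ and $\T$ have completely isometric restrictions to reducing subspaces on which they act irreducibly. We have $\S\del\T$ if and only if these restrictions have isomorphic skeletons.
\end{enumerate}}
\medskip

Measurable graphs always act irreducibly, so for them $\Delta$-equivalence and TRO-equivalence coincide without any hypothesis. The next result says that these conclusions are best possible.

\medskip\noindent
{\bf Theorem C.} (Theorem \ref{T:sharp})
{\it Let $\A$ be a von Neumann algebra.
\begin{enumerate}
\item $\Delta$-equivalence and TRO-equivalence coincide for the irreducibly acting quantum graphs on $\A$ if and only if $\A$ is tame.
\item They coincide for all quantum graphs on $\A$ if and only if $\A$ is abelian.
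\end{enumerate}}
\medskip

In finite dimensions, Theorem B(i) is due to Arveson \cite{Arv10}, and Ortiz and Paulsen \cite{OP15} proved the isomorphism theorem for finite graphs. On the part of $H$ that is connected to the matrix summands we argue with boundary representations, in the manner of Arveson and of Davidson and Passer \cite{DP22}. This method fails for measurable graphs, because $\ca(\S)$ need not be the C*-envelope (Example \ref{E:env}). Our substitute is Proposition \ref{P:max}: a measurable graph has only trivial \emph{normal} dilations. Related rigidity results are known for CSL algebras \cite{EP08,KMWY26}, where the product is part of the given structure. For an operator system the product of the multiplier algebra has first to be recovered.

The same proposition applies to bimodule projections. Solel proved that the range of a weak*-continuous contractive masa-bimodule idempotent is a TRO, and conjectured that continuity is not needed; see \cite{KP05,Pau06}. Paulsen \cite{Pau06} found a counterexample. We show that the conjecture is true when the range is weak*-closed.

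\medskip\noindent
{\bf Theorem D.} (Theorem \ref{T:solel})
{\it A weak*-closed masa-bimodule that is completely isometric to a TRO is itself a TRO. In particular, if the range of a contractive masa-bimodule idempotent is weak*-closed, then it is a TRO.}

\subsection{Contents}
Section \ref{S:prel} collects the results that we quote. Section \ref{S:tro} treats skeletons and proves Theorem A. Section \ref{S:delta} treats abelian algebras, then tame algebras, and ends with the counterexamples behind Theorem C. Section \ref{S:solel} proves Theorem D.

\section{Preliminaries}\label{S:prel}

Hilbert spaces are arbitrary and inner products are linear in the second variable. Square brackets denote the weak*-closed span of a set of operators, or the closed span of a set of vectors. We write ucp for unital completely positive, and \emph{normal} for weak*-continuous. A normal complete isometry has weak*-closed range and a normal inverse. An operator on $H$ acts diagonally on $H^n$ without change of notation.

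\subsection{Operator systems and TROs}
A TRO is a subspace $\M\subseteq\B(H,K)$ with $\M\M^*\M\subseteq\M$. It \emph{acts non-degenerately} if $[\M H]=K$ and $[\M^*K]=H$. Weak*-closed operator systems $\S\subseteq\B(H)$ and $\T\subseteq\B(K)$ are \emph{TRO-equivalent} if some non-degenerately acting TRO $\M$ satisfies
\[
\M\S\M^*\subseteq\T\qand\M^*\T\M\subseteq\S .
\]
Then $\T=[\M\S\M^*]$ and $\S=[\M^*\T\M]$. The systems are \emph{$\Delta$-equivalent} if they have TRO-equivalent images under normal unital complete order embeddings. Both are equivalence relations \cite[Section 3]{Kou25}. By \cite[Corollary 4.9]{Kou25}, $\S\del\T$ if and only if, for some Hilbert space $L$, there is a normal unital complete order isomorphism
\begin{equation}\label{eq:stable}
\S\wot\B(L)\cong\T\wot\B(L).
\end{equation}
For finite-dimensional $H$ and $K$ these are the relations used in \cite{CHKP26,EKT21}.

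A projection $p\in\S'$ is \emph{norming} if $\|sp\|=\|s\|$ for all $n$ and all $s\in M_n(\S)$. Thus $\S$ acts irreducibly when $I$ is its only norming projection.

\subsection{Multipliers and boundary representations}
We distinguish two multiplier algebras of a weak*-closed operator system $\S\subseteq\B(H)$. The \emph{concrete} one is
\[
\N_\S:=\{a\in\B(H):a\S\subseteq\S\text{ and }a^*\S\subseteq\S\}.
\]
It lies in $\S$ and is the largest von Neumann algebra over which $\S$ is a bimodule. For the \emph{abstract} one, regard $\S$ as a subspace of $\cenv(\S)$, write $x\cdot y$ for the product there, and set
\[
\A_\S:=\{a\in\S:a\cdot\S\subseteq\S\text{ and }a^*\cdot\S\subseteq\S\}.
\]
This is a C*-subalgebra of $\cenv(\S)$. The canonical map $\ca(\S)\to\cenv(\S)$ shows that $\N_\S\subseteq\A_\S$, with $a\cdot s=as$ for $a\in\N_\S$. For $a\in\A_\S$ the maps $s\mapsto a\cdot s$ and $s\mapsto s\cdot a$ are normal on $\S$, by the theorem of Blecher and Magajna \cite[Theorem 4.7.1]{BL04}.

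\begin{lemma}\label{L:dil}
There are a normal ucp map $\psi\colon\S\to\B(G)$ and an isometry $V\colon H\to G$ such that $V^*\psi(s)V=s$ and $\psi(a\cdot s)=\psi(a)\psi(s)$ for all $s\in\S$ and $a\in\A_\S$.
\end{lemma}

\begin{proof}
Extend the inclusion $\S\to\B(H)$ to a ucp map on $\cenv(\S)$, with Stinespring form $V^*\pi(\,\cdot\,)V$. Let $\psi$ be the compression of $\pi|_\S$ to $G:=[\pi(\A_\S)VH]$. The module property holds because $G$ reduces $\pi(\A_\S)$. For $a,b\in\A_\S$ the functional
\[
s\mapsto\sca{\pi(a)V\xi,\psi(s)\pi(b)V\eta}=\sca{\xi,(a^*\cdot s\cdot b)\eta}
\]
is normal. The vectors involved are total in $G$, so $\psi$ is normal.
\end{proof}

A ucp map $\chi$ on $\S$ is \emph{maximal} if $\psi(s)V=V\chi(s)$ for all $s$ whenever $\chi=V^*\psi(\,\cdot\,)V$ with $\psi$ ucp and $V$ an isometry. The maximal maps with irreducible range are exactly the restrictions to $\S$ of the \emph{boundary representations} of $\ca(\S)$ \cite{Arv08}. We use two further facts.
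\begin{itemize}
\item[(B1)] For $s\in M_n(\S)$ we have $\|s\|=\sup_\pi\|\pi^{(n)}(s)\|$, where $\pi$ runs over the boundary representations \cite{DK15}.
\item[(B2)] Let $\J$ be a closed ideal of $\ca(\S)$ consisting of compact operators. Then $[\J H]$ is an orthogonal sum of reducing subspaces on which $\ca(\S)$ acts by irreducible representations. Every irreducible representation that does not vanish on $\J$ is equivalent to one of these \cite[Sections 1.3 and 1.4]{Arv76}.
\end{itemize}

\subsection{Pullbacks and pushforwards}
Let $\C\subseteq\B(L)$ and $\A\subseteq\B(H)$ be von Neumann algebras, and let $\theta\colon\C\to\A$ be a normal unital $*$-homomorphism. Set
\[
\X_\theta:=\{v\in\B(H,L):cv=v\theta(c)\text{ for all }c\in\C\}.
\]
This is a weak*-closed TRO and a $\C'$-$\A'$-bimodule, and $\X_\theta\X_\theta^*\subseteq\C'$. By the structure of normal representations \cite[Theorem IV.5.5]{Tak79}, there is a family
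\begin{equation}\label{eq:kraus}
(v_i)\subseteq\X_\theta\quad\text{with}\quad\sum\nolimits_i v_i^*v_i=I_H,
\end{equation}
and the projection $z_\theta$ onto $[\X_\theta H]$ is the central projection with $\ker\theta=\C(I-z_\theta)$. So $\X_\theta$ acts non-degenerately exactly when $\theta$ is faithful. Conversely, by \cite[Theorem 3.2]{Ele12}, a weak*-closed non-degenerately acting TRO $\Y$ equals $\X_\theta$ for a $*$-isomorphism $\theta\colon[\Y\Y^*]'\to[\Y^*\Y]'$.

For quantum graphs $(\R,\C)$ and $(\S,\A)$ we put
\[
\R^{\leftarrow\theta}:=[\X_\theta^*\R\X_\theta]\qand\S^{\rightarrow\theta}:=[\X_\theta\S\X_\theta^*].
\]
The first is a quantum graph on $\A$. We call $(\S,\A)$ a \emph{full pullback} of $(\R,\C)$ along $\theta$ if $\theta$ is faithful and $\S=\R^{\leftarrow\theta}$. For faithful $\theta$ this holds if and only if $\X_\theta$ implements $\S\tro\R$, and then $\R=\S^{\rightarrow\theta}$. If $\theta$ is a $*$-isomorphism onto $\A$, the two quantum graphs are \emph{isomorphic}; this is Weaver's change of representation \cite[Theorem 2.7]{Wea12}. The operators in \eqref{eq:kraus} are Kraus operators for $\theta$, and $v=\sum_i(vv_i^*)v_i$ for $v\in\X_\theta$. Hence these definitions extend those of \cite{CHKP26}.

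\section{TRO-equivalence of quantum graphs}\label{S:tro}

\subsection{The skeleton of a quantum graph}

\begin{definition}
The \emph{skeleton} of a quantum graph $(\S,\A)$ is the quantum graph $(\S,\A^\circ)$, where $\A^\circ:=\N_\S'$.
\end{definition}

Since $\A'\subseteq\N_\S\subseteq\S$, we have $\S'\subseteq\A^\circ\subseteq\A$. The intertwiner space of the inclusion $\A^\circ\to\A$ is $\N_\S$, so every quantum graph is a full pullback of its skeleton.

\begin{remark}
If $H$ is finite-dimensional and $\S$ acts irreducibly, then $\N_\S=\A_\S$. The skeleton constructed in \cite[Section 3.2]{CHKP26} pulls back to $\S$ along a $*$-isomorphism onto $\A_\S'$, so it is isomorphic to ours. For a finite graph, $\A^\circ$ consists of the functions that are constant on true-twin classes.
\end{remark}

\begin{proposition}\label{P:skel}
Let $(\S,\A)$ and $(\T,\B)$ be quantum graphs, and let $\M$ implement $\S\tro\T$. There is a $*$-isomorphism $\theta\colon\B^\circ\to\A^\circ$ with $\M\subseteq\X_\theta$ and $\S=\T^{\leftarrow\theta}$. Moreover $\theta(\T')=\S'$, and $\S$ acts irreducibly if and only if $\T$ does.
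\end{proposition}

\begin{proof}
From $\S=[\M^*\T\M]$ we get $\M^*\M\subseteq\N_\S$. Hence
\[
\M\N_\S\M^*\T\subseteq[\M\N_\S\M^*\M\S\M^*]\subseteq\T,
\]
and so $\M\N_\S\M^*\subseteq\N_\T$. By symmetry $\M^*\N_\T\M\subseteq\N_\S$. Since $I\in[\M\M^*]$, it follows that $[\M\N_\S\M^*]=\N_\T$. Therefore $\Y:=[\M\N_\S]$ is a TRO that contains $\M$, implements $\S\tro\T$, and satisfies $[\Y^*\Y]=\N_\S$ and $[\Y\Y^*]=\N_\T$. Thus $\Y=\X_\theta$ for a $*$-isomorphism $\theta\colon\B^\circ\to\A^\circ$.

For $q\in\T'$, $t\in\T$ and $v,w\in\X_\theta$ we have $\theta(q)v^*tw=v^*qtw=v^*tw\,\theta(q)$. So $\theta(\T')\subseteq\S'$, with equality by symmetry. Suppose that $q$ is a norming projection for $\T$, and let $V$ be the column isometry formed by a family as in \eqref{eq:kraus}. For $s\in M_n(\S)$ the operator $VsV^*$ is a matrix over $\T$, and hence
\[
\|s\|=\|VsV^*\|=\|VsV^*q\|=\|Vs\theta(q)V^*\|=\|s\theta(q)\|.
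\]
So $\theta(q)$ is norming. The converse follows by symmetry.
\end{proof}

\subsection{TRO-equivalence via pullbacks}

\begin{theorem}\label{T:tro}
Let $(\S,\A)$ and $(\T,\B)$ be quantum graphs. The following are equivalent:
\begin{enumerate}
\item $\S\tro\T$.
\item The skeletons $(\S,\A^\circ)$ and $(\T,\B^\circ)$ are isomorphic.
\item $(\S,\A)$ and $(\T,\B)$ are full pullbacks of a common quantum graph $(\R,\C)$.
\item There are a von Neumann algebra $\C\subseteq\B(L)$ and normal unital $*$-homomorphisms $\theta\colon\C\to\A$ and $\varrho\colon\C\to\B$ with
\[
\S^{\rightarrow\theta}=\T^{\rightarrow\varrho},\quad\S=(\T^{\rightarrow\varrho})^{\leftarrow\theta}\qand\T=(\S^{\rightarrow\theta})^{\leftarrow\varrho}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
[(i) $\Rightarrow$ (ii)]. This is Proposition \ref{P:skel}.

\smallskip\noindent
[(ii) $\Rightarrow$ (iii)]. Take $(\R,\C)=(\T,\B^\circ)$, with the maps $\B^\circ\cong\A^\circ\subseteq\A$ and $\B^\circ\subseteq\B$.

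\smallskip\noindent
[(iii) $\Rightarrow$ (i)]. We have $\S\tro\R\tro\T$.

\smallskip\noindent
[(iii) $\Leftrightarrow$ (iv)]. Under (iii) both pushforwards equal $\R$, which gives (iv). Under (iv) let $\R$ be the common pushforward, a selfadjoint $\C'$-bimodule. Then $z_\theta\in[\X_\theta\X_\theta^*]\subseteq\R=z_\theta\R z_\theta$, and the same holds for $z_\varrho$. Hence $z_\theta=z_\varrho$, and restricting $\R$ and $\C$ to $z_\theta L$ gives (iii).
\end{proof}

\section{$\Delta$-equivalence of quantum graphs}\label{S:delta}

\subsection{Measurable graphs}
If $(\S,\A)$ is a quantum graph and $\A$ is abelian, then
\begin{equation}\label{eq:ab}
\S'\subseteq\A\subseteq\A'\subseteq\S.
\end{equation}
A norming projection $p$ then has $I-p\in\S$, so $p=I$. Thus $\S$ acts irreducibly.

The first lemma needs no normality. It is a form of the Effros--Kishimoto description of bimodule maps \cite{EK87}. We give a direct proof, based on the description of a bimodule by annihilating pairs of projections as in \cite{Wea12}.

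\begin{lemma}\label{L:inv}
Let $(\S,\A)$ be a quantum graph on $H$ with $\A$ abelian, and let $\psi\colon\S\to\B(G)$ be ucp. Suppose that $V,W\in\B(H,G)$ satisfy $\psi(a)V=Va$ and $\psi(a)W=Wa$ for all $a\in\A$. Then $W^*\psi(\S)V\subseteq\S$.
\end{lemma}

\begin{proof}
By polarisation we may assume that $W=V$ is a contraction. Then $b:=(I-V^*V)^{1/2}$ lies in $\A'$. Extend $\psi$ to a ucp map on $\B(H)$, and set $\Phi(x):=V^*\psi(x)V+bxb$. This is a ucp map on $\B(H)$ that fixes $\A$ pointwise. Since $b\S b\subseteq\S$, it suffices to prove $\Phi(\S)\subseteq\S$.

Let $\omega$ be a normal functional that annihilates $\S$. Write $\omega(x)=\sca{\eta,(x\otimes I)\xi}$ with $\xi,\eta\in H\otimes\ell^2$. Let $P$ and $Q$ be the projections onto $[(\A'\otimes I)\eta]$ and $[(\A'\otimes I)\xi]$. They belong to $\A\wot\B(\ell^2)$, and $P(s\otimes I)Q=0$ for all $s\in\S$.

Applying $\Phi$ entrywise defines a ucp map $\widetilde\Phi$ on $\B(H\otimes\ell^2)$, because norms and positivity are detected by finite submatrices. It fixes $\A\wot\B(\ell^2)$ pointwise, so it is a bimodule map over this algebra by Choi's multiplicative domain theorem. Hence
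\[
P(\Phi(s)\otimes I)Q=\widetilde\Phi\big(P(s\otimes I)Q\big)=0,
\]
and so $\omega(\Phi(s))=0$. As $\S$ is weak*-closed, $\Phi(s)\in\S$.
\end{proof}

The point of Lemma \ref{L:inv} is that a corner of a dilation maps $\S$ into itself, and can therefore be iterated. The iteration below is related to the classical proof that the unit of a Banach algebra is an extreme point of the unit ball.

\begin{proposition}\label{P:max}
Let $(\S,\A)$ be a quantum graph on $H$ with $\A$ abelian. Let $\psi\colon\S\to\B(G)$ be a normal ucp map that is multiplicative on $\A$, and let $V\colon H\to G$ be an isometry with $V^*\psi(s)V=s$ for all $s\in\S$. Then $\psi(s)V=Vs$ for all $s\in\S$.
\end{proposition}

\begin{proof}
Both $\psi$ and its compression are multiplicative on $\A$, so $\psi(a)V=Va$ for $a\in\A$. Thus $G_0:=G\ominus VH$ reduces $\psi(\A)$ and carries a normal representation of $\A$. By \eqref{eq:kraus}, $G_0$ is spanned by the ranges of the contractions $W\colon H\to G_0$ with $\psi(a)W=Wa$ for all $a\in\A$. Fix such a $W$ and put $\sigma(s):=W^*\psi(s)V$. It suffices to show that $\sigma=0$.

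By Lemma \ref{L:inv} we have $\sigma(\S)\subseteq\S$. The ranges of $V$ and $W$ are orthogonal, so the row $[\,V\ \ W\,]$ is a contraction. Therefore
\[
\Gamma\colon\S\to M_{2,1}(\S),\qquad\Gamma(s)=\begin{bmatrix}s\\ \sigma(s)\end{bmatrix}=[\,V\ \ W\,]^*\psi(s)V,
\]
is a complete contraction. Let $c_n\in M_{n+1,1}(\S)$ be the column whose first entry is $s$ and whose other $n$ entries equal $\sigma(s)$. Applying $\Gamma$ to each entry of $c_n$ produces a column that contains $c_{n+1}$ as a subcolumn. Hence $\|c_{n+1}\|\le\|c_n\|$, and
\[
\sqrt n\,\|\sigma(s)\|\le\|c_n\|\le\|c_0\|=\|s\|\quad\text{for all }n.
\]
Thus $\sigma(s)=0$.
\end{proof}

Normality cannot be dropped from Proposition \ref{P:max}. In fact, the identity $\cenv(\S)=\ca(\S)$, proved for finite graphs in \cite{OP15}, fails for measurable graphs.

\begin{example}\label{E:env}
Let $X=\{-1,1\}^{\mathbb N}$ with the uniform product measure and coordinate functions $r_1,r_2,\dots$. For $n\ge0$ let $\D_n\subseteq L^\infty(X)$ and $H_n\subseteq L^2(X)$ consist of the functions that do not depend on the first $n$ coordinates. Form the external sum $H=\bigoplus_{n\ge0}H_n$, with the masa $\A=\prod_n\D_n$. Let $\S$ consist of the operators $(t_{mn})$ on $H$ such that $t_{nn}\in\D_n$, the entries $t_{n0}$ and $t_{0n}$ are $\D_n$-linear, and all other entries vanish. This is a quantum graph on $\A$.

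Let $E_n\colon H_0\to H_n$ be the orthogonal projection. Since $H_0=\bC1\oplus\bigoplus_{n\ge1}r_nH_n$, the entries $s_{n0}=E_nr_n$ for $n\ge1$ define an element $s\in\S$ for which $I_{H_0}-s^*s$ has rank one. So $\ca(\S)$ contains a non-zero compact operator.

Let $u_k\in\A$ act as $r_k$ on $H_n$ for $n<k$, and as the identity on $H_n$ for $n\ge k$. Then $u_ktu_k\to t$ in the weak* topology for every $t\in\S$, while $u_k\to0$ weakly. A point-weak* cluster point of the maps $x\mapsto u_kxu_k$ is a ucp map that fixes $\S$ and annihilates the compact operators. Hence the Calkin map is completely isometric on $\S$, and $\cenv(\S)$ is a proper quotient of $\ca(\S)$.
\end{example}

\subsection{Quantum graphs on tame algebras}

\begin{lemma}\label{L:tame}
A von Neumann algebra $\A$ is tame if and only if there is no faithful normal $*$-homomorphism, unital or not, from $M_2(L^\infty(\bT))$ into $\A$. In particular, von Neumann subalgebras and corners of tame algebras are tame.
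\end{lemma}

\begin{proof}
Every normal $*$-homomorphism from $M_2(L^\infty(\bT))$ into an abelian algebra or a matrix algebra is zero. This gives one implication.

Suppose that $\A$ is not tame. By the type decomposition, either $\A$ has a summand $M_n(\Z)$ with $2\le n<\infty$ and $\Z$ diffuse abelian, or it has a non-zero summand with no finite type I part. In the second case, halving the identity writes the summand as $M_2(\E)$, where $\E$ has no finite type I part. Such an $\E$ contains a non-zero diffuse abelian subalgebra: a masa in a summand of type II or III, or else a copy of $L^\infty(\bT)\subseteq\B(\ell^2)$. In both cases $\A$ contains $M_2(\Z)$ for a non-zero diffuse abelian $\Z$. Finally, a corner of $\Z$ with a faithful normal state contains a Haar unitary, and hence a copy of $L^\infty(\bT)$.
\end{proof}

Write $\F_\S$ for the set of finite sums of mutually orthogonal minimal projections of $\N_\S$. The next result splits $\S$ into a measurable graph and a part governed by boundary representations.

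\begin{proposition}\label{P:struct}
Let $(\S,\A)$ be an irreducibly acting quantum graph on $H$ with $\A$ tame. There is a projection $z\in\N_\S\cap\S'$ with the following properties:
\begin{enumerate}
\item $I-z$ is the largest projection in $\N_\S\cap\S'$ that is orthogonal to $\F_\S$, and $\A^\circ(I-z)$ is abelian.
\item $zH=\bigoplus_jH_j$ for reducing subspaces $H_j$ such that the maps $s\mapsto s|_{H_j}$ list, without repetition and up to unitary equivalence, the irreducible maximal maps on $\S$ that do not vanish on $\F_\S$.
\end{enumerate}
\end{proposition}

\begin{proof}
The algebra $\A^\circ$ is tame by Lemma \ref{L:tame}. So it has a central projection $d$ such that $\A^\circ d$ is diffuse abelian or zero, and $\A^\circ(I-d)$ is a product of matrix algebras. Note that $\A^\circ d\subseteq\N_\S$. The algebra $\N_\S d$ has no minimal projections, and $\N_\S(I-d)$ is a product of type I factors whose minimal projections have finite rank. Hence $\F_\S$ is the set of finite rank projections in $\N_\S$, and it increases to $I-d$.

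Let $\J$ be the closed ideal of $\ca(\S)$ generated by $\F_\S$. It consists of compact operators. Let $z\in\S'\subseteq\A^\circ$ be the projection onto $[\J H]$. Since $z\ge I-d$, we have $I-z\in\A^\circ d\subseteq\N_\S$, and $\A^\circ(I-z)$ is abelian. A projection in $\S'$ that is orthogonal to $\F_\S$ annihilates $\J$, so it lies under $I-z$. This proves (i).

Decompose $zH=\bigoplus_jH_j$ as in (B2), with projections $Q_j\in\S'$ and irreducible representations $\pi_j$. If $\pi_j$ were equivalent to $\pi_k$ for some $k\ne j$, then $I-Q_j$ would be norming. So the $\pi_j$ are pairwise inequivalent. By (B2), it remains to prove that each $\pi_j$ is a boundary representation. Suppose that $\pi_j$ is not. Then
\begin{equation}\label{eq:alt}
\text{every boundary representation annihilates $\J$ or is equivalent to some $\pi_k$, $k\ne j$.}
\end{equation}

We first show that $q:=Q_jd$ is zero. This projection lies in $\A^\circ d\subseteq\N_\S$, and $q\ne Q_j$ because $\pi_j$ does not vanish on $\F_\S$. If $q\ne0$, then irreducibility of $\pi_j$ gives $s\in\S$ with $qs(I-d)=qs(Q_j-q)\ne0$. So $t:=qsf\ne0$ for some $f\in\F_\S$. Now $t\in\S\cap\J$, and $\pi_k(t)=0$ for $k\ne j$. By \eqref{eq:alt} every boundary representation annihilates $t$, contrary to (B1).

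Thus $P:=I-Q_j$ dominates $d$. Let $s\in M_n(\S)$ and $f\in\F_\S$, and put $s_f:=(d+f)s(d+f)$. Then $s_f\in M_n(\S)$ and $s_f-dsd\in M_n(\J)$. If a boundary representation $\pi$ annihilates $\J$, then
\[
\|\pi^{(n)}(s_f)\|\le\|dsd\|\le\|sP\|.
\]
Otherwise $\pi$ is equivalent to some $\pi_k$ with $k\ne j$, and $\|\pi^{(n)}(s_f)\|\le\|\pi_k^{(n)}(s)\|\le\|sP\|$. By (B1) we get $\|s_f\|\le\|sP\|$. Since $s_f\to s$ strongly, $\|s\|\le\|sP\|$. So $P\ne I$ is norming, which is a contradiction.
\end{proof}

\begin{proposition}\label{P:mult}
If $(\S,\A)$ acts irreducibly and $\A$ is tame, then $\A_\S=\N_\S$.
\end{proposition}

\begin{proof}
Take $\psi$ and $V$ from Lemma \ref{L:dil}, and $z$ and $H_j$ from Proposition \ref{P:struct}. We claim that
\begin{equation}\label{eq:triv}
\psi(s)V\xi=Vs\xi\quad\text{for all }s\in\S\text{ and }\xi\in H.
\end{equation}
For $\xi\in H_j$ this holds because $\psi$ dilates the maximal map $s\mapsto s|_{H_j}$.

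Put $c=I-z$. The map $\psi$ is an $\N_\S$-bimodule map, so $\psi(c)$ is a projection that commutes with $\psi(\S)$, and $\psi(c)V=Vc$. Now $\S c\subseteq\S$ is a quantum graph on the abelian algebra $\A^\circ c\subseteq\N_\S$, acting on $cH$. Proposition \ref{P:max} applies to the restriction $\psi\colon\S c\to\B(\psi(c)G)$ and gives \eqref{eq:triv} for $\xi\in cH$. This proves the claim.

For $a\in\A_\S$ and $s\in\S$ we obtain
\[
a\cdot s=V^*\psi(a)\psi(s)V=V^*\psi(a)Vs=as.
\]
Hence $a\S\subseteq\S$. The same applies to $a^*$, so $a\in\N_\S$.
\end{proof}

\begin{theorem}\label{T:iso}
Let $(\S,\A)$ and $(\T,\B)$ be irreducibly acting quantum graphs on $H$ and $K$, with $\A$ and $\B$ tame. Let $\phi\colon\S\to\T$ be a unital complete order isomorphism, not assumed normal. Then there is a unitary $u\colon H\to K$ with $u\S u^*=\T$ and $uau^*=\phi(a)$ for all $a\in\N_\S$.
\end{theorem}

\begin{proof}
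The map $\phi$ extends to a $*$-isomorphism of the C*-envelopes. By Proposition \ref{P:mult} it restricts to a $*$-isomorphism $\N_\S\to\N_\T$, and
\[
\phi(asb)=\phi(a)\phi(s)\phi(b)\quad\text{for all }a,b\in\N_\S\text{ and }s\in\S.
\]
Hence $\phi$ maps $\F_\S$ onto $\F_\T$, and $\N_\S\cap\S'$ onto $\N_\T\cap\T'$. Let $z$ and $w$ be the projections that Proposition \ref{P:struct} assigns to $\S$ and $\T$. By part (i) of that proposition, $\phi(z)=w$. So $\phi$ respects the decompositions
\[
\S=\S z\oplus\S(I-z)\qand\T=\T w\oplus\T(I-w).
\]

Composition with $\phi$ matches the irreducible maximal maps on $\T$ that do not vanish on $\F_\T$ with those on $\S$ that do not vanish on $\F_\S$. By Proposition \ref{P:struct}(ii), there is a unitary $u_0\colon zH\to wK$ that implements $\phi$ on $\S z$.

The von Neumann algebras $\N_\S(I-z)$ and $\N_\T(I-w)$ have the abelian commutants $\A^\circ(I-z)$ and $\B^\circ(I-w)$. A $*$-isomorphism between von Neumann algebras with abelian commutants is spatial \cite[Section 9.3]{KR86}. Let $u_1\colon(I-z)H\to(I-w)K$ be a unitary that implements $\phi$ on $\N_\S(I-z)$. The ucp map $s\mapsto u_1^*\phi(s)u_1$ on $\S(I-z)$ fixes $\A^\circ(I-z)$ pointwise. Lemma \ref{L:inv}, with $V=W=I$, gives
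\[
u_1^*\,\T(I-w)\,u_1\subseteq\S(I-z).
\]
The same argument for $\phi^{-1}$ gives the reverse inclusion. Now take $u=u_0\oplus u_1$.
\end{proof}

To treat quantum graphs that do not act irreducibly, we discard a redundant summand.

\begin{lemma}\label{L:part}
If $(\S,\A)$ is a quantum graph with $\A$ tame, then $\S$ has a minimal norming projection.
\end{lemma}

\begin{proof}
By Zorn's lemma it suffices to show that the infimum $p$ of a decreasing chain $(p_\lambda)$ of norming projections is norming. These projections lie in $\S'\subseteq\A$. Let $I-r_\lambda$ be the central support of $p_\lambda-p$ in $\A$. On the abelian summand it equals $p_\lambda-p$, and on each matrix summand the chain is eventually constant. Hence $r_\lambda\uparrow I$. Since $r_\lambda\in\A'$ and $r_\lambda p_\lambda=r_\lambda p$, for $s\in M_n(\S)$ we have
\[
\|r_\lambda sr_\lambda\|=\|r_\lambda sr_\lambda p_\lambda\|=\|r_\lambda spr_\lambda\|\le\|sp\|.
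\]
Passing to the limit gives $\|s\|\le\|sp\|$.
\end{proof}

For a minimal norming projection $p$, the restriction $\S_\partial:=\S|_{pH}$ is an irreducibly acting quantum graph on the tame algebra $p\A p$. The restriction map is a normal unital complete order isomorphism. We call $\S_\partial$ the \emph{boundary part} of $\S$. By Theorem \ref{T:iso} it is independent of $p$ up to unitary equivalence.

\begin{theorem}\label{T:delta}
Let $(\S,\A)$ and $(\T,\B)$ be quantum graphs on tame algebras. The following are equivalent:
\begin{enumerate}
\item $\S\del\T$.
\item $\S_\partial\tro\T_\partial$.
\item $\S_\partial$ and $\T_\partial$ have isomorphic skeletons.
\item $\S_\partial$ and $\T_\partial$ are full pullbacks of a common quantum graph.
\end{enumerate}
In particular, if $\S$ and $\T$ act irreducibly, then $\S\del\T$ if and only if $\S\tro\T$.
\end{theorem}

\begin{proof}
Items (ii), (iii) and (iv) are equivalent by Theorem \ref{T:tro}, and (ii) implies (i) by definition.

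\smallskip\noindent
[(i) $\Rightarrow$ (ii)]. We may assume that $\S=\S_\partial$ and $\T=\T_\partial$. Choose $L$ as in \eqref{eq:stable}. The system $\S\wot\B(L)$ is a quantum graph on the tame algebra $\A\otimes I$. It is TRO-equivalent to $\S$, so it acts irreducibly by Proposition \ref{P:skel}. The same holds for $\T\wot\B(L)$. By Theorem \ref{T:iso} these two systems are unitarily equivalent, and hence $\S\tro\T$.
\end{proof}

By \eqref{eq:ab} we obtain the measurable version of \cite[Corollary 7.6]{EKT21}.

\begin{corollary}\label{C:meas}
Two measurable graphs are $\Delta$-equivalent if and only if they are TRO-equivalent, if and only if they are full pullbacks of a common measurable graph.
\end{corollary}

\subsection{The exact range}
The following example twists a measurable graph by a two-dimensional representation of the infinite dihedral group.

\begin{proposition}\label{P:twist}
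There are quantum graphs $\S$ and $\T$ on $M_2(L^\infty(\bT))$ with trivial commutants such that $\S\del\T$, the algebra $\N_\S'$ is not abelian, and $\N_\T'$ is abelian.
\end{proposition}

\begin{proof}
Let $\D=L^\infty(\bT)$ act on $L^2(\bT)$, and fix $\lambda\in\bT$ that is not a root of unity. The reflections $t\mapsto\bar t$ and $t\mapsto\lambda\bar t$ induce selfadjoint unitaries $R_1$ and $R_2$ that normalise $\D$. They generate an action of the amenable group $\Lambda=\mathbb Z_2*\mathbb Z_2$ in which each non-trivial element has at most two fixed points. Let $\sigma_1,\sigma_2\in M_2$ be anticommuting selfadjoint unitaries, so that $I,\sigma_1,\sigma_2,\sigma_1\sigma_2$ is a basis of $M_2$. Set
\[
\S:=I\otimes\D+\sigma_1\otimes\D R_1+\sigma_2\otimes\D R_2\qand\R:=\D+\D R_1+\D R_2.
\]
Then $\S$ is a weak*-closed operator system and a bimodule over $I\otimes\D=(M_2\otimes\D)'$.

Let $g\in\Lambda$ be non-trivial. Every set of positive measure contains a set $E$ of positive measure with $gE\cap E=\emptyset$, as one sees by intersecting it with a small arc. Hence $\Lambda$ acts topologically freely on the spectrum of $\D$. For a topologically free action of an amenable group, a covariant representation that is faithful on $\D$ is faithful on the C*-crossed product \cite{AS94}. So $\ca(\S)$ and $\ca(\R)$ are both canonically isomorphic to $\D\rtimes\Lambda$. It follows that the normal map
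\[
\S\to\R,\qquad I\otimes x_0+\sigma_1\otimes x_1+\sigma_2\otimes x_2\mapsto x_0+x_1+x_2,
\]
is a unital complete order isomorphism. In particular $\R$ is weak*-closed. Put $\T:=M_2\otimes\R$. This is a quantum graph on $I\otimes\D$, and hence also on $M_2\otimes\D$. We have $\S\del\T$, and $\N_\T'\subseteq I\otimes\D$ is abelian.

An element of $\R'$ is a function invariant under an irrational rotation, so $\R'$ and $\T'$ are trivial. An element $b\in\S'$ lies in $M_2\otimes\D$ and commutes with
\[
(\sigma_1\sigma_2\otimes R_1R_2)^2=-I\otimes(R_1R_2)^2.
\]
So its entries are constant. It then commutes with $\sigma_1$ and $\sigma_2$, and is a scalar.

Finally let $a=I\otimes x_0+\sigma_1\otimes x_1+\sigma_2\otimes x_2$ lie in $\N_\S$. The $\sigma_1\sigma_2$-coefficients of $a(\sigma_2\otimes R_2)$ and $a(\sigma_1\otimes R_1)$ are $x_1R_2$ and $-x_2R_1$, and both must vanish. Thus $\N_\S=I\otimes\D$ and $\N_\S'=M_2\otimes\D$.
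\end{proof}

\begin{remark}
These two systems are not TRO-equivalent, by Theorem \ref{T:tro}. Both are spanned by unitaries, so their identity maps are maximal and they generate their C*-envelopes. Hence replacing irreducible action by either of these conditions would not extend Theorem \ref{T:delta}.
\end{remark}

\begin{theorem}\label{T:sharp}
Let $\A\subseteq\B(H)$ be a von Neumann algebra.
\begin{enumerate}
\item Any two $\Delta$-equivalent irreducibly acting quantum graphs on $\A$ are TRO-equivalent if and only if $\A$ is tame.
\item Any two $\Delta$-equivalent quantum graphs on $\A$ are TRO-equivalent if and only if $\A$ is abelian.
\end{enumerate}
\end{theorem}

\begin{proof}
Sufficiency is Theorem \ref{T:delta} and Corollary \ref{C:meas}. For necessity in (i), let $\C=M_2(L^\infty(\bT))$ and let $\S_0,\T_0$ be the systems of Proposition \ref{P:twist}. For necessity in (ii), let $\C=M_2$, $\S_0=\bC I_2$ and $\T_0=M_2$. In both cases $\S_0\del\T_0$, the skeleton algebra of $\T_0$ is abelian, and that of $\S_0$ is not.

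If $\A$ is not tame, respectively not abelian, there is a faithful normal $*$-homomorphism $\theta\colon\C\to\A$. This follows from Lemma \ref{L:tame} in the first case and is standard in the second. Put $e=\theta(I)$, and let $\S_1,\T_1\subseteq\B(eH)$ be the pullbacks of $\S_0,\T_0$ along $\theta\colon\C\to e\A e$. Then
\[
\S:=\S_1\oplus\B((I-e)H)\qand\T:=\T_1\oplus\B((I-e)H)
\]
are quantum graphs on $\A$. They are $\Delta$-equivalent, because $\S_1\tro\S_0\del\T_0\tro\T_1$. We have $\N_\S'=\N_{\S_1}'\oplus\bC(I-e)$, and likewise for $\T$. By Proposition \ref{P:skel}, $\N_\T'$ is abelian and $\N_\S'$ is not. So $\S$ and $\T$ are not TRO-equivalent.

In case (i), Proposition \ref{P:skel} also gives $\S'=\T'=\bC e+\bC(I-e)$. This algebra is contained in both $\S$ and $\T$, so both act irreducibly.
\end{proof}

\section{Ranges of bimodule projections}\label{S:solel}

We use the following facts about a TRO $\U$ that is a dual space; see \cite{EOR01} and \cite[Sections 8.4 and 8.5]{BL04}. Its predual is unique, and it is the corner $p\E(I-p)$ of its linking von Neumann algebra $\E$. The diagonal corners $p\E p$ and $(I-p)\E(I-p)$ are the algebras of adjointable left and right multipliers of $\U$.

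\begin{theorem}\label{T:solel}
Let $\D_1\subseteq\B(H_1)$ and $\D_2\subseteq\B(H_2)$ be masas, and let $\U\subseteq\B(H_1,H_2)$ be a weak*-closed $\D_2$-$\D_1$-bimodule. If $\U$ is completely isometric to a TRO, then $\U\U^*\U\subseteq\U$. This holds in particular when $\U$ is the range of a contractive $\D_2$-$\D_1$-bimodule idempotent on $\B(H_1,H_2)$.
\end{theorem}

\begin{proof}
The projections onto $[\U H_1]$ and $[\U^*H_2]$ lie in $\D_2$ and $\D_1$, so we may assume that $\U$ acts non-degenerately. On $H=H_2\oplus H_1$ consider the quantum graph
\[
\S:=\begin{bmatrix}\D_2&\U\\ \U^*&\D_1\end{bmatrix}\quad\text{on the masa}\quad\D:=\D_2\oplus\D_1.
\]
Let $j\colon\U\to p\E(I-p)$ be a normal surjective complete isometry, with $\E$ the linking algebra. The masas act on $\U$ by adjointable multipliers, faithfully and weak*-continuously. So they embed normally in the diagonal corners of $\E$, and $j$ is a bimodule map. By the bimodule version of Paulsen's lemma \cite[3.6.1]{BL04}, these maps combine to a normal unital complete order embedding $j\colon\S\to\E$.

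Extend $j^{-1}$ to a ucp map $\Phi=V^*\pi(\,\cdot\,)V$ on $\E$. Then $\pi(j(a))V=Va$ for $a\in\D$. Let $e\in\pi(\E)'$ be the projection onto the normal part of $\pi$. The map $y\mapsto\Phi(py(I-p))$ is normal, so its singular part vanishes. That is,
\[
x=V^*e\pi(j(x))V\quad\text{for all }x\in\U.
\]
The operator $V^*eV$ lies in $\D'=\D$. Suppose that $r\in\D$ is a projection with $\|eVr\|<1$. Applying the last identity to $rx$ and to $xr$ gives
\[
\|rx\|\le\|eVr\|\,\|rx\|\qand\|xr\|\le\|eVr\|\,\|xr\|\quad\text{for all }x\in\U.
\]
So $r\U=\U r=0$, and $r=0$ by non-degeneracy. By the spectral theorem $V^*eV=I$. Thus $eV=V$, and we may assume that $\pi$ is normal.

Proposition \ref{P:max}, applied to $\psi=\pi\circ j$, now gives $\pi(j(s))V=Vs$ for all $s\in\S$. For $x,y,w\in\U$ we conclude that
\[
xy^*w=\Phi\big(j(x)j(y)^*j(w)\big)\in\Phi(j(\U))=\U.
\]

For the last statement, a contractive masa-bimodule map is completely contractive \cite{Smi91}, and the range of a completely contractive idempotent on a TRO is completely isometric to a TRO \cite{You83}. Both facts are recalled in \cite[Section 3]{Pau06}.
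\end{proof}

\begin{thebibliography}{KMWY26}

\bibitem[AS94]{AS94} R.J. Archbold and J.S. Spielberg, \emph{Topologically free actions and ideals in discrete C*-dynamical systems}, Proc. Edinburgh Math. Soc. 37 (1994), 119--124.

\bibitem[Arv76]{Arv76} W. Arveson, \emph{An invitation to C*-algebras}, Springer, 1976.

\bibitem[Arv08]{Arv08} W. Arveson, \emph{The noncommutative Choquet boundary}, J. Amer. Math. Soc. 21 (2008), 1065--1084.

\bibitem[Arv10]{Arv10} W. Arveson, \emph{The noncommutative Choquet boundary III: operator systems in matrix algebras}, Math. Scand. 106 (2010), 196--210.

\bibitem[BL04]{BL04} D.P. Blecher and C. Le Merdy, \emph{Operator algebras and their modules: an operator space approach}, Oxford University Press, 2004.

\bibitem[CHKP26]{CHKP26} A. Chatzinikolaou, G. Hoefer, N. Koutsonikos-Kouloumpis and I.A. Paraskevas, \emph{Morita equivalence for quantum graphs}, arXiv:2604.18065.

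\bibitem[DK15]{DK15} K.R. Davidson and M. Kennedy, \emph{The Choquet boundary of an operator system}, Duke Math. J. 164 (2015), 2989--3004.

\bibitem[DP22]{DP22} K.R. Davidson and B. Passer, \emph{Strongly peaking representations and compressions of operator systems}, arXiv:2005.11582.

\bibitem[EK87]{EK87} E.G. Effros and A. Kishimoto, \emph{Module maps and Hochschild--Johnson cohomology}, Indiana Univ. Math. J. 36 (1987), 257--276.

\bibitem[EOR01]{EOR01} E.G. Effros, N. Ozawa and Z.-J. Ruan, \emph{On injectivity and nuclearity for operator spaces}, Duke Math. J. 110 (2001), 489--521.

\bibitem[Ele12]{Ele12} G.K. Eleftherakis, \emph{TRO equivalent algebras}, Houston J. Math. 38 (2012), 153--175.

\bibitem[EKT21]{EKT21} G.K. Eleftherakis, E.T.A. Kakariadis and I.G. Todorov, \emph{Morita equivalence for operator systems}, arXiv:2109.12031.

\bibitem[EP08]{EP08} G.K. Eleftherakis and V.I. Paulsen, \emph{Stably isomorphic dual operator algebras}, Math. Ann. 341 (2008), 99--112.

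\bibitem[EPT10]{EPT10} G.K. Eleftherakis, V.I. Paulsen and I.G. Todorov, \emph{Stable isomorphism of dual operator spaces}, J. Funct. Anal. 258 (2010), 260--278.

\bibitem[KR86]{KR86} R.V. Kadison and J.R. Ringrose, \emph{Fundamentals of the theory of operator algebras II}, Academic Press, 1986.

\bibitem[KP05]{KP05} A. Katavolos and V.I. Paulsen, \emph{On the ranges of bimodule projections}, Canad. Math. Bull. 48 (2005), 97--111.

\bibitem[KMWY26]{KMWY26} E.G. Katsoulis, F. Miao, W. Wu and W. Yuan, \emph{Rigidity for isomorphisms between operator algebras with commutative diagonals}, arXiv:2606.05578.

\bibitem[KL26]{KL26} A. Kornell and B. Lindenhovius, \emph{Quantum graphs of homomorphisms}, arXiv:2601.09685.

\bibitem[Kou25]{Kou25} N. Koutsonikos-Kouloumpis, \emph{Morita equivalence and stable isomorphism via unitary operators}, arXiv:2512.03956.

\bibitem[OP15]{OP15} C.M. Ortiz and V.I. Paulsen, \emph{Lov\'asz theta type norms and operator systems}, Linear Algebra Appl. 477 (2015), 128--147.

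\bibitem[Pau06]{Pau06} V.I. Paulsen, \emph{Equivariant maps and bimodule projections}, J. Funct. Anal. 240 (2006), 495--507.

\bibitem[Smi91]{Smi91} R.R. Smith, \emph{Completely bounded module maps and the Haagerup tensor product}, J. Funct. Anal. 102 (1991), 156--175.

\bibitem[Tak79]{Tak79} M. Takesaki, \emph{Theory of operator algebras I}, Springer, 1979.

\bibitem[Wea12]{Wea12} N. Weaver, \emph{Quantum relations}, Mem. Amer. Math. Soc. 215 (2012), no. 1010, 81--140.

\bibitem[You83]{You83} M.A. Youngson, \emph{Completely contractive projections on C*-algebras}, Quart. J. Math. Oxford Ser. (2) 34 (1983), 507--511.

\end{thebibliography}

\end{document}
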